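\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\proof}{\noindent{\bf Proof:}\ \ }
\newcommand{\ep}{\hfill$\blacksquare$\medskip}
\newcommand{\bra}{\langle}\newcommand{\ket}{\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{{\mathbb E}}\newcommand{\M}{{\mathbb M}}
\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}\newcommand{\cG}{{\cal G}}\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}\newcommand{\cN}{{\cal N}}\newcommand{\cY}{{\cal Y}}
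\newcommand{\tC}{\widetilde C}

\begin{document}
\title{Almost Sure Behavior of Quantum Walks\\ with Independent Random Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study unitary quantum walks on $\Z^d$ whose coin matrices are drawn independently at every site and every time step. The dimension, the number of coin states and the law of the coins are arbitrary, and the position distribution is not averaged over the disorder.

The Hilbert space splits into a part on which the disorder does not act and finitely many irreducible components, for which we prove a dichotomy. Either the dynamics permutes a family of mutually orthogonal finite dimensional subspaces, so that it is a classical random walk in disguise, or it disperses and is self-averaging, uniformly in time and in the initial state. In the second case the rescaled position distribution converges almost surely to a deterministic stable law of rational index $\alpha\in(1,2]$.

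The two-state walk on $\Z$ is worked out for every coin law. For instance, if each coin is the Hadamard matrix or the identity with equal probability, the walk spreads almost surely like $n^{2/3}$, with a limit law we compute.
\end{abstract}

\section{Introduction}

A quantum walk moves a particle with finitely many internal states on $\Z^d$ by alternating two unitary operations. A {\it coin matrix} acts on the internal state at each site, and a {\it shift} of finite range displaces the particle. After $n$ steps, the wave function $\psi_n$ defines a random vector $X_n\in\Z^d$ with law $W_x(n)=|\psi_n(x)|^2$. When the coins are random, so is this law. We then write it $W^\omega(n)$ and denote its average by $w(n)$. The basic question is how disorder affects $W^\omega(n)$ for large $n$.

For constant coins the motion is ballistic, and $X_n/n$ converges in law \cite{gjs}. {\it Spatial disorder} produces localization in one dimension and in strong disorder regimes, see {\em e.g.} \cite{jm}, \cite{asw}, \cite{jsw}. For {\it temporal disorder}, the averaged distribution $w(n)$ is diffusive under a spectral hypothesis \cite{j1}, \cite{avww}. Hamza and Joye \cite{hj} extended this to Markovian {\it spatio-temporal disorder} with a periodic spatial pattern, by adapting the approach of \cite{p}, \cite{ks} to random Hamiltonians. They also considered some laws of coins that are independent in space and time. For such coins, a central limit theorem for $w(n)$ is proven in \cite{acm} under a contractivity hypothesis.

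These results leave two questions open. The first is whether $w(n)$ describes what happens in one realization of the disorder. In general it does not. For permutation coins, it is shown in \cite{j1}, \cite{hj} that the wave packet stays concentrated and performs a classical random walk, so that the spreading of $w(n)$ is produced by the averaging alone. At the other extreme, for Haar distributed coins and the usual shift, the intensities evolve as the law of a classical walk in a random environment, to which \cite{ras} applies. Self-averaging of waves is also known in kinetic scaling limits, see {\em e.g.} \cite{bpr}. We know of no earlier result that decides the question for a general fixed law, for example one carried by two matrices. The second question is what happens when the spectral hypotheses fail.

\medskip

This paper answers both questions for coins that are i.i.d.\ in space and time, with no hypothesis on their law. The Hilbert space is the sum of a subspace on which the disorder does not act and of finitely many irreducible components. We call a component {\it classical} if it is an orthogonal sum of finite dimensional subspaces that the dynamics permutes. Such a component behaves like the permutation example. Our main result, Theorem \ref{main}, is that {\em this is the only obstruction to self-averaging}. On every other component, the characteristic functions of $W^\omega(n)$ and $w(n)$ satisfy, for all integers $q\geq1$,
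\begin{equation}\label{intro}
\E\,|\Phi_n^\omega(p)-\Phi_n(p)|^{2q}\leq c_q|p|^{q/137},
\end{equation}
uniformly in the time $n$ and in the initial state. Moreover, there are a drift $v$, a rational number $\alpha\in(1,2]$ and an integer $\nu\geq0$ such that, for almost every $\omega$,
\begin{equation}
\frac{X_n-nv}{(n\log^\nu n)^{1/\alpha}}\quad\mbox{converges under $W^\omega(n)$ to a deterministic $\alpha$-stable law other than $\delta_0$.}
\end{equation}

The proof has four steps. We first study the group generated by local changes of the coins. Unless the walk is classical, a periodic product of such changes has a curved Bloch band, and therefore disperses. This step uses the commutator argument of Frobenius and Bieberbach for Jordan's theorem \cite[\S36]{cr}. Its conclusion is reminiscent of the structure theory of finitary linear groups and Lie algebras \cite{h}, \cite{ba}, which we do not use. Second, the fourth moments of $\psi_n$ are almost invariant under the same group, and this transfers the dispersion from one deterministic operator to the random walk. Third, a martingale decomposition in time, in the spirit of \cite{ras}, turns dispersion into (\ref{intro}). Last, we identify the limit by reducing the averaged dynamics to a finite matrix, whose entries are integrals of subanalytic functions.

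Indices $\alpha<2$ arise when the disorder fails to damp certain Bloch waves. This mechanism is known for harmonic chains with noise \cite{jko} and for kinetic equations \cite{me}, and our test functions in the last step are close to those of \cite{me}. For averaged quantum dynamics it was identified, on the basis of a coarse-grained kinetic equation, by Wang, Fang and Ren \cite{wfr}; see also \cite{hwrf}.

\medskip

We close with the two-state walk on $\Z$. Apart from constant coins, and laws carried by diagonal and antidiagonal matrices, its almost sure limit is always Gaussian or $3/2$-stable, and we give the exact criterion. Coins that are correlated in time are not treated here, and we make no attempt to optimize the exponent in (\ref{intro}).

\section{General Setup}

Let $\cH=\C^N\otimes l^2(\Z^d)$. We write $X$ for the position operator, $\tau_x$ for the translation by $x$, $E_x$ for the projector on the site $x$, and $A^{(x)}=\tau_xA\tau_{-x}$. With $\hat\psi(k)=\sum_xe^{ikx}\psi(x)$, a translation invariant operator $a$ acts as multiplication by a matrix $a(k)$, and $e^{-ipX}ae^{ipX}$ as multiplication by $a(k-p)$. The normalized measure on $\T^d$ is $d\tilde k$.

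The {\it shift} $S$ is any translation invariant unitary operator of finite range. The usual choice is $S(k)=\operatorname{diag}(e^{ikr(1)},\dots,e^{ikr(N)})$ for a jump function $r$.

\medskip\noindent{\bf Assumption C:} The coins $C_n(x)$, $n\geq1$, $x\in\Z^d$, are independent, with the same law $\mu$ on $U(N)$.

\medskip

This is assumed throughout. For a unit vector $\psi$ we set
\begin{equation}
U_n=S\sum_xC_n(x)\otimes|x\ket\bra x|,\qquad U(n,s)=U_n\cdots U_{s+1},\qquad\psi_n=U(n,0)\psi,
\end{equation}
and $\Phi_n^\omega(p)=\bra\psi_n,e^{ipX}\psi_n\ket$, $\Phi_n(p)=\E\,\Phi_n^\omega(p)$.

Fix $C_*$ in the support of $\mu$. Replacing $S$ by $SC_*$ and each coin $C$ by $C_*^{-1}C$, we may and do assume that {\em the support $\Omega$ of $\mu$ contains the identity}. Let $K\subset\C^N$ be the orthogonal complement of the vectors fixed by all $C\in\Omega$. Let $P$ be the projector on $K$ and $P_x=PE_x$. Then $C-1=P(C-1)P$ on $\Omega$. We put
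\begin{equation}
\tC=\E\,C,\qquad T=S\tC,\qquad\Delta=1-\tC^*\tC=\E\,(C-\tC)^*(C-\tC).
\end{equation}
A vector $u$ is in the kernel of $\Delta$ if and only if $Cu$ is constant on $\Omega$, hence equal to $u$. Thus $cP\leq\Delta\leq P$ for some $c>0$. Constants implied by $\lesssim$ never depend on the initial state, on time variables or on $p$.

\subsection{Irreducible components}

Let $C_{[x]}$ act as $C$ at the site $x$ and as the identity elsewhere. Let $\cG$ be the group generated by $S$, the translations, and the $C_{[x]}$ with $C\in\Omega$. Whenever the coins are in $\Omega$, $U_n$ is a strong limit of elements of $\cG$.

We identify $K$ with $K\otimes|0\ket$. Let $\cA$ be the $*$-algebra on $K$ generated by the $C\in\Omega$ and the operators $P_0\tau_xS^nP_0$, $x\in\Z^d$, $n\in\Z$. Choose an orthogonal decomposition $K=K_1\oplus\dots\oplus K_J$ into $\cA$-irreducible subspaces. The {\it component} $\cH_j$, $j\geq1$, is the closed span of the spaces $\tau_xS^nK_j$. Let $\cH_0$ be the orthogonal complement of all components, $\Pi_j$ the projector on $\cH_j$, and $\Pi=1-\Pi_0$.

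\begin{lem}\label{comp}
The spaces $\cH_0,\dots,\cH_J$ are mutually orthogonal and invariant under $\cG$ and $U_n$, and $U_n=S$ on $\cH_0$. For $j\geq1$, any non-zero $\cG$-invariant linear subspace of $\cH_j$, closed or not, contains $K_j$ and is therefore dense in $\cH_j$.
\end{lem}
\proof
Since $K_j$ is $\cA$-invariant, $P_x\cH_j\subset\tau_xK_j$ for $j\geq1$, while $P_x\cH_0=0$. This gives the first statement. The mean $\tC$ is a finite convex combination of elements of $\Omega$, and $P$ is a polynomial in $\Delta$ without constant term. Hence $P_0$ is a linear combination of elements of $\cG$. If $0\neq\phi\in\cH_j$, some $P_0\tau_xS^n\phi$ is non-zero. So a non-zero invariant subspace meets $K_j$ in a non-zero $\cA$-invariant subspace, which must be $K_j$.
\ep

\begin{rem}\label{red}
Replacing each coin by $C|_{K_j}\oplus1$ changes neither the dynamics nor the action of $\cG$ on $\cH_j$. When studying one component we may therefore assume $J=1$.
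\end{rem}

\subsection{Mean and fluctuating parts}

We write $\psi_n=m_n+\sigma_n$, where $m_n=\E\,\psi_n=T^n\psi$, and set $b_n=(U_{n+1}-T)m_n$. Then $\|\sigma_n\|\leq2$, $\|b_n\|\leq2\|Pm_n\|$ and $\sigma_{n+1}=U_{n+1}\sigma_n+b_n$.

\begin{lem}\label{frame}
a) For almost every $k$, $\sum_{n\geq0}T(k)^{*n}\Delta T(k)^n=\Pi(k)$. In particular $\sum_n\|Pm_n\|^2\lesssim1$, and $m_n\to0$ if $\psi\perp\cH_0$.\\
b) If $u$ is one of $\sigma_n$, $U_{n+1}\sigma_n$, $b_n$, then $\sum_x\E\,|\bra\tau_x\phi,u\ket|^2\leq\|\phi\|^2$ for all $\phi\in\cH$.
\end{lem}
\proof
a) The sum telescopes to $1-\lim_nT(k)^{*n}T(k)^n$. The contraction $T(k)$ is the orthogonal sum of a unitary matrix and a matrix of spectral radius less than one. Its unitary subspace consists of the $u$ with $PS(k)^nu=0$ for all $n\geq0$, or equivalently for all $n\in\Z$. This is the fiber of $\cH_0$.

b) Each of the three vectors is a sum of terms $U(n',s+1)b_s$ with distinct $s$. These terms are uncorrelated, because $b_s$ is centered and independent of all coins after time $s+1$. By independence between sites, for deterministic $\phi'$,
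$$
\sum_x\E\,|\bra\tau_x\phi',b_s\ket|^2=\sum_{x,z}\E\,|\bra(S^*\phi')(z-x),(C-\tC)m_s(z)\ket|^2\leq\|\phi'\|^2\,\E\|b_s\|^2.
$$
The operator $U(n',s+1)$ is independent of $b_s$ and its law is translation invariant. We may thus apply this bound to $\phi'=U(n',s+1)^*\phi$. Finally, $\E\|b_s\|^2=\|m_s\|^2-\|m_{s+1}\|^2$ sums to at most one.
\ep

The components do not interfere on large scales.

\begin{lem}\label{interf}
For $i\neq j$, $\lim_{p\to0}\sup_n\E\,\|\Pi_ie^{ipX}\Pi_j\psi_n\|^2=0$.
\end{lem}
\proof
By Lemma \ref{frame} b), $\E|\hat\psi_n(k)|^2\leq|\hat\psi(k)|^2+N$. The bounded function $\Pi_i(k-p)\Pi_j(k)$ tends to zero in measure as $p\to0$, so dominated convergence applies.
\ep

\section{Classical and Dispersive Components}

\begin{definition}
A component is {\em classical} if it is the orthogonal sum of a family of non-zero finite dimensional subspaces, called {\em cells}, that $\cG$ permutes.
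\end{definition}

We use the following count twice. If the translates of a closed subspace $\cE$, with projector $Q$, are mutually orthogonal, then
\begin{equation}\label{count}
\dim\cE=\sum_x\tr(E_0Q^{(x)})\leq N.
\end{equation}

\begin{prop}\label{class}
The cells of a classical component are the translates $\tau_x\cL_a$ of finitely many cells $\cL_a$, with $(x,a)$ unique. If $\psi$ lies in a cell, then $\psi_n\in\tau_{x_n}\cL_{a_n}$, where $(a_n,x_n-x_{n-1})$ is a finite Markov chain. The laws of $X_n-x_n$ under $W^\omega(n)$ are tight, uniformly in $n$ and $\omega$.
\end{prop}
\proof
No $\tau_y$ with $y\neq0$ preserves a non-zero finite dimensional subspace. So translations act freely on the cells, and there are finitely many orbits by (\ref{count}). If $g_l\in\cG$ converges strongly to $U_n$, the projectors on the cells $g_l\cL_a$ converge in norm, and are therefore eventually constant. Hence $U_n\cL_a$ is a cell $\tau_z\cL_{a'}$, and $z$ is bounded since $U_n$ has bounded range. The Markov property follows from independence in time and translation invariance of the law of $U_n$. Tightness holds because $\tau_{-x_n}\psi_n$ stays in a fixed finite dimensional space.
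\ep

In the rest of this section $J=1$. Let $\cN$ be the normal subgroup of $\cG$ generated by the $S^nC_{[x]}S^{-n}$. For $h\in\cN$, the operator $h-1$ vanishes on $\cH_0$ and is a {\it finite matrix}, meaning that it is supported on finitely many sites. For a finite set $\Lambda\subset\Z^d$, let $\cN_\Lambda$ be the group of $h\in\cN$ with $h-1$ supported in $\Lambda$. We shall prove the following.

\begin{thm}\label{struct}
Assume that $\cH_1$ is not classical. Then there exist $Y\in\Z^d\setminus\{0\}$, a finite union $\Sigma$ of cosets of $\Z Y$, a unitary operator
\begin{equation}\label{defV}
V=\Big(\prod_{l\in\Z}h_1^{(lY)}\Big)\cdots\Big(\prod_{l\in\Z}h_s^{(lY)}\Big),\qquad h_i\in\cN,
\end{equation}
in which the factors of each bracket act on disjoint subsets of $\Sigma$, and a unit vector $\phi\in\cH_1$, supported in $\Sigma$ and decaying faster than any power, such that
\begin{equation}\label{stri}
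\frac1\ell\sum_{0\leq n<\ell}\ \sum_{x\in\Z^d}|\bra\tau_xV^n\phi,\chi\ket|^4\lesssim\ell^{-1/4}\|\chi\|^4\qquad\mbox{for all }\chi\in\cH,\ \ell\geq1.
\end{equation}
\end{thm}

\subsection{Algebras of finite matrices}

Call a $*$-algebra $\cB\neq0$ {\it admissible} if it consists of finite matrices vanishing on $\cH_0$ and is normalized by $\cG$. By Lemma \ref{comp}, it acts non-degenerately on $\cH_1$. The structure theorem for $C^*$-algebras of compact operators \cite[\S1.4]{ar} then gives
$$
\cH_1=\bigoplus_i\cE_i,\qquad\cE_i=\cF_i\otimes\C^{n_i},\qquad n_i<\infty,
$$
where the norm closure of $\cB$ is the direct sum of the algebras $\{b\otimes1:\ b\mbox{ compact on }\cF_i\}$. The {\it blocks} $\cE_i$ are the ranges of the minimal central projectors of the weak closure of $\cB$, so $\cG$ permutes them. If they are all finite dimensional, $\cH_1$ is classical. This is the case when $\cB$ is commutative.

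\begin{lem}\label{chain}
Let $\cE$ be an infinite dimensional block of an admissible algebra $\cB$. There exist $y\neq0$ with $\tau_y\cE=\cE$, an element $a\in\cB$ and a non-zero finitely supported $\chi\in\cE$ such that $a\tau_y\chi=\chi$.
\end{lem}
\proof
Translates of $\cE$ are equal or orthogonal, so $y$ exists by (\ref{count}). On $\cE=\cF\otimes\C^n$, the unitary $\tau_y$ normalizes the compact operators of $\cF$, and hence has the form $u\otimes u'$. Choose $b$ such that $bu$ is a projector of rank one. Then $(b\otimes1)\tau_y$ has finite rank and a non-zero eigenvalue. Isolated eigenvalues are stable, so the same holds on $\cE$ for $a\tau_y$, if $a\in\cB$ is close enough to $b\otimes1$. It remains to rescale $a$. The eigenvector lies in the range of $a$, so its support is finite.
\ep

\subsection{Finite local groups}

We recall, with its proof, the classical lemma behind Jordan's theorem.

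\begin{lem}\label{frob}
In a finite group of unitary operators, any two elements $a,b$ with $\|a-1\|<1/2$ and $\|b-1\|<1/2$ commute.
\end{lem}
\proof
Let $b_0=b$ and $b_{i+1}=ab_ia^{-1}b_i^{-1}$. Then $\|b_{i+1}-1\|\leq2\|a-1\|\,\|b_i-1\|$, so $b_i=1$ eventually. Suppose that $a$ commutes with $b_{i+1}$, and hence with $b_iab_i^{-1}$. Each spectral projector $Q$ of $a$ then commutes with $b_iQb_i^{-1}$ and is at distance less than one from it. The two projectors are equal, so $a$ commutes with $b_i$. Descending induction concludes the proof.
\ep

\begin{prop}\label{finite}
If all the groups $\cN_\Lambda$ are finite, $\cH_1$ is classical.
\end{prop}
\proof
Suppose first that some $h\in\cN$ satisfies $0<\|h-1\|<1/2$. By Lemma \ref{frob}, all such operators $h-1$ generate a commutative admissible algebra, and we are done. We assume from now on that there is no such $h$.

\smallskip\noindent{\it Step 1: a gap for overlaps.}
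Fix $h\neq1$ in $\cN$, and let $e$ be the projector on the range of $h-1$. For $g\in\cG$ and $h'=ghg^{-1}$ we have $\|hh'-h'h\|\leq8\|ege\|$. If $\|ege\|<1/16$, the group commutator of $h$ and $h'$ is within $1/2$ of the identity, so it is trivial. Then $e$ and $geg^{-1}$ commute, and their product, a projector of norm less than one, vanishes. Thus
\begin{equation}\label{gap}
\|ege\|\in\{0\}\cup[1/16,1]\qquad\mbox{for all }g\in\cG.
\end{equation}

\noindent{\it Step 2: a vector that never spreads.}
By the Cayley-Hamilton theorem, the spaces $\tau_xS^nK$ with $0\leq n<N$ already span a dense subspace of $\cH_1$. By Lemma \ref{comp}, there are therefore $g_1,\dots,g_r\in\cG$ such that the ranges of the $\tau_xg_ie$ span a dense subspace. Let $\cY$ be the weak closure of $\{ge:g\in\cG\}$ in the Hilbert-Schmidt operators. It is weakly compact and invariant under left multiplication by $\cG$. By (\ref{gap}), $\|eZ\|\notin(0,1/16)$ for $Z\in\cY$. Hence, for each non-zero $Z\in\cY$, some $\tau_xZ$ belongs to the weakly compact set
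$$
\cY_1=\{Z\in\cY:\ \max_i\|eg_i^{-1}Z\|\geq1/16\}.
$$
The Hilbert-Schmidt norm attains its minimum on $\cY_1$. The set of minimizers is compact in norm, since a weak limit of minimizers cannot lose norm. If $Z$ is a minimizer and $g\in\cG$, then some $\tau_xgZ$ is again a minimizer. A non-zero vector $\phi$ in the range of $Z$ is therefore {\it solitary}, in the following sense: there is a function $x_\phi:\cG\to\Z^d$ such that $\{\tau_{-x_\phi(g)}g\phi:g\in\cG\}$ is relatively compact.

\smallskip\noindent{\it Step 3: orthogonal classes.}
For solitary $\phi$, let $\cL(\phi)$ be the closed subspace of the $\chi\in\cH_1$ for which $\{\tau_{-x_\phi(g)}g\chi:g\in\cG\}$ is relatively compact. As $|z|\to\infty$, $\bra u,\tau_zu'\ket\to0$ uniformly on compact sets. So if two solitary vectors $\phi,\phi'$ are not orthogonal, $x_\phi-x_{\phi'}$ is bounded and $\cL(\phi)=\cL(\phi')$. In particular $\cL(\phi)$ does not depend on the choice of $x_\phi$, and $\cL(\chi)=\cL(\phi)$ for all non-zero $\chi\in\cL(\phi)$. It follows that any two of the {\it classes} $g\cL(\phi)=\cL(g\phi)$, $g\in\cG$, are equal or orthogonal. They span $\cH_1$ by Lemma \ref{comp}. If they are finite dimensional, we are done.

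\smallskip\noindent{\it Step 4: infinite dimensional classes.}
In this case every $h\in\cN$ fixes a non-zero vector in each class $\cL$, and so commutes with its projector $Q_\cL$. The operators $Q_\cL(h-1)=(h-1)Q_\cL$ are finite matrices, and they span an admissible algebra $\cB$. Each $Q_\cL$ is central in the weak closure of $\cB$, so each block lies in one class. We show that the blocks are finite dimensional.

If not, take $y,a,\chi$ from Lemma \ref{chain}. All the vectors $\tau_{ly}\chi$ lie in one class $\cL$. On $\cL$, $a$ coincides with a linear combination $a'$ of operators $h-1$ with $h\in\cN_\Lambda$, for some finite $\Lambda$. Let $\cN_+$ be the group generated by the $\cN_{\Lambda+ly}$, $l\geq0$. It fixes $\tau_{-ly}\chi\in\cL$ for large $l$. Hence $x_\chi$ is bounded on $\cN_+$, and the orbit $\cN_+\chi$ is relatively compact.

By the Peter-Weyl theorem, the closed span $F$ of this orbit is an orthogonal sum of finite dimensional $\cN_+$-invariant subspaces. The finite rank operator $a'$ vanishes on all but finitely many of them, and $\chi=a'\tau_y\chi$. So $F$ is finite dimensional. Being spanned by finitely supported vectors, $F$ is supported on finitely many sites, and $\tau_{ly}\chi\in F^\perp$ for large $l$. Since $F^\perp$ is $\cN_+$-invariant,
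$$
\chi=a'\,a'^{(y)}\cdots a'^{((l-1)y)}\,\tau_{ly}\chi\in F^\perp,
$$
which contradicts $0\neq\chi\in F$.
\ep

\subsection{Construction of a curved band}

\noindent{\bf Proof of Theorem \ref{struct}:}\ \
By Proposition \ref{finite}, some $\cN_\Lambda$ is infinite. Its closure is a compact Lie group with Lie algebra ${\mathfrak g}_\Lambda\neq0$. The complex associative algebra generated by all the ${\mathfrak g}_\Lambda$ is admissible, and it has an infinite dimensional block. Lemma \ref{chain} provides $y\neq0$ and a linear combination $a$ of products of elements of some ${\mathfrak g}_\Lambda$, such that the finite rank operator $a\tau_y$ is not nilpotent. Thus
$$
\tr\,(a\tau_y)^m=\tr\big(a\,a^{(y)}\cdots a^{((m-1)y)}\tau_{my}\big)\neq0
$$
for infinitely many $m$. Choose one such $m$ with $(m-1)|y|>\operatorname{diam}\Lambda$, and put $Y=my$ and $\Sigma=\Lambda+\Z y$. Expanding the product, we find $\xi_i\in{\mathfrak g}_{\Lambda+l_iy}$, with $l_{i+1}-l_i\in\{0,1\}$, such that $\tr(\xi_1\cdots\xi_s\tau_Y)\neq0$.

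Let $\Xi_i=\sum_l\xi_i^{(lY)}$, and let $\tr_Y$ be the trace per period on $\Sigma$. The choice of $m$ gives $\xi_i^{(lY)}\xi_{i+1}^{(l'Y)}=0$ for $l\neq l'$, so that
$$
\tr_Y(\Xi_1\cdots\Xi_s\tau_Y)=\tr(\xi_1\cdots\xi_s\tau_Y)\neq0.
$$
The analytic function $\tr_Y(e^{t_1\Xi_1}\cdots e^{t_s\Xi_s}\tau_Y)$ is therefore non-zero at some arbitrarily small $(t_1,\dots,t_s)$. We replace each $e^{t_i\xi_i}$ by a nearby $h_i\in\cN_{\Lambda+l_iy}$. This yields $V$ of the form (\ref{defV}), with $\|V-1\|<1$ and $\tr_Y(V\tau_Y)\neq0$.

On $\Sigma$, the Fourier transform along $\Z Y$ turns $V$ into a unitary matrix $V(\kappa)$, which is analytic in $\kappa\in\R$ and has non-constant trace. By Rellich's theorem \cite{k}, its eigenvalues $e^{i\vartheta_j(\kappa)}$ and eigenvectors can be chosen analytic on $\R$, with $|\vartheta_j|<\pi/3$. Some $\vartheta_j$ is not constant. Being bounded, it is not affine, so $\vartheta_j''\neq0$ on a small closed interval. Let $\hat\phi$ be the corresponding eigenvector multiplied by a smooth bump function supported in that interval, normalized so that $\|\phi\|=1$. Van der Corput's lemma and Parseval's identity give
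$$
\sup_l|\bra\phi,\tau_{lY}V^n\phi\ket|\lesssim(1+|n|)^{-1/2},\qquad\sum_l|\bra\tau_{lY}V^n\phi,\chi\ket|^2\lesssim\|1_\Sigma\chi\|^2.
$$
Hence the Gram matrix of the vectors $(\tau_{lY}V^n\phi)^{\otimes3}$, $l\in\Z$, $0\leq n<\ell$, has absolute row sums $O(\ell^{1/2})$. It follows that $\sum_{l,n}|\bra\tau_{lY}V^n\phi,\chi\ket|^6\lesssim\ell^{1/2}\|1_\Sigma\chi\|^6$. By the Cauchy-Schwarz inequality between the second and the sixth powers, the sum of the fourth powers is $\lesssim\ell^{3/4}\|1_\Sigma\chi\|^4$. We apply this to $\tau_{-x}\chi$ and sum over $x\in\Z^d/\Z Y$. Since $\sum_x\|1_{\Sigma+x}\chi\|^2\lesssim\|\chi\|^2$, we obtain (\ref{stri}). Finally, $V=1$ on $\cH_0$, so (\ref{stri}) forces $\phi\perp\cH_0$.
\ep

\section{Dispersion Properties}

In this section and the next we work under

\medskip\noindent{\bf Assumption D:} No component is classical.

\medskip

By Remark \ref{red}, the results apply to any non-classical component of an arbitrary walk.

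\begin{prop}\label{disp}
Under Assumption {\bf D}, for all unit vectors $\psi$ and all $L\geq1$,
\begin{equation}\label{edisp}
\frac1L\sum_{0\leq n<L}\E\sum_x|P\psi_n(x)|^4\lesssim L^{-1/68}.
\end{equation}
If $\psi\perp\cH_0$, then also $L^{-1}\sum_{n<L}\E\sum_x|\psi_n(x)|^4\to0$.
\end{prop}

We may assume $J=1$. All bounds below are uniform in $\psi$, so it suffices to prove them for finitely supported $\psi$. Define
$$
f_L(\phi)=\frac1L\sum_{0\leq n<L}\sum_x\E\,|\bra\tau_x\phi,\sigma_n\ket|^4.
$$
Then $f_L^{1/4}$ is a translation invariant seminorm, and $f_L(\phi)\leq4\|\phi\|^4$ by Lemma \ref{frame}. Let $\|\phi\|_1=\sum_x|\phi(x)|$.

\begin{lem}\label{inv}
For each $g\in\cG$ there is a constant $c_g$, which is the same for all $g^{(x)}$, such that $|f_L(g\phi)-f_L(\phi)|\leq c_gL^{-1/4}\|\phi\|_1^4$.
\end{lem}
\proof
Consider the functions $r:(\Z^d)^4\to(\C^N)^{\otimes4}$ that are invariant under simultaneous translations, with the Hilbert norm $\|r\|^2=\sum|r(0,x_2,x_3,x_4)|^2$. This norm dominates the supremum norm. Put
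$$
[u_1,u_2,u_3,u_4]=\sum_x\tau_xu_1\otimes\tau_xu_2\otimes\overline{\tau_xu_3}\otimes\overline{\tau_xu_4}.
$$
Let each $u_i$ be one of the vectors in Lemma \ref{frame} b), and let $(u_i')$ be an independent copy of $(u_i)$. Then
\begin{equation}\label{four}
\|\E[u_1,u_2,u_3,u_4]\|^2\leq\sum_x\E\prod_i|\bra u_i,\tau_xu_i'\ket|\leq16\min_i\sup_\omega\|u_i\|^2.
\end{equation}
Here two factors are bounded by norms, and the other two by the Cauchy-Schwarz inequality and Lemma \ref{frame} b).

For an operator $g$ of finite range, write ${\bf g}=g\otimes g\otimes\bar g\otimes\bar g$. Then ${\bf S}$ is unitary on our space. Let ${\bf W}$ be the multiplication by
$$
\E\big(C(x_1)\otimes C(x_2)\otimes\overline{C(x_3)}\otimes\overline{C(x_4)}\big),
$$
and let $r_n=\E[\sigma_n,\sigma_n,\sigma_n,\sigma_n]$. We insert $\sigma_{n+1}=U_{n+1}\sigma_n+b_n$ in $r_{n+1}$. The term without $b_n$ equals ${\bf SW}r_n$. So (\ref{four}) gives $\|r_n\|\lesssim1$ and $\|r_{n+1}-{\bf SW}r_n\|\lesssim\|Pm_n\|$. By Lemma \ref{frame} a), the average $r=L^{-1}\sum_{n<L}r_n$ satisfies
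\begin{equation}\label{almost}
\|r-{\bf SW}r\|\lesssim L^{-1/2},\qquad\mbox{and hence}\qquad\|r\|^2-\|{\bf W}r\|^2\lesssim L^{-1/2}.
\end{equation}

At each $(x_1,\dots,x_4)$, let ${\bf Q}$ project on the tensors that are fixed by $C(x_1)\otimes\dots\otimes\overline{C(x_4)}$ for every configuration of coins in $\Omega$. The quadratic form $|z|^2-|{\bf W}z|^2$ is a variance, and since $1\in\Omega$ it vanishes exactly on the range of ${\bf Q}$. It depends only on which of the $x_i$ coincide, so $|z-{\bf Q}z|^2\lesssim|z|^2-|{\bf W}z|^2$ uniformly. Using ${\bf WQ}={\bf Q}$ and (\ref{almost}), we get
$$
\|r-{\bf Q}r\|+\|r-{\bf S}r\|\lesssim L^{-1/4}.
$$
Thus $\sup|{\bf g}r-r|\lesssim L^{-1/4}$ for $g=S$ and for $g=C_{[x]}$. Now $f_L(\phi)$ is the pairing of $\phi\otimes\phi\otimes\bar\phi\otimes\bar\phi$ with $r$ over $(\Z^d)^4$. This proves the lemma for the inverses of the generators. The generators and their inverses are bounded for $\|\cdot\|_1$, so the lemma follows for all $g$. The statement on $g^{(x)}$ holds by translation invariance.
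\ep

\noindent{\bf Proof of Proposition \ref{disp}:}\ \
Let ${\cal U}$ be the linear space of the $\phi\in\cH_1$ with $\|\phi\|_1<\infty$ and $\sup_\psi f_L(\phi)=O(L^{-1/68})$. It is $\cG$-invariant by Lemma \ref{inv}. We claim that it contains the vector $\phi$ of Theorem \ref{struct}.

Let $\phi_\ell$ be the restriction of $\phi$ to $|x|\leq\ell$, so that $\|\phi-\phi_\ell\|\lesssim1/\ell$. For $n<\ell$, the vector $V^n\phi_\ell$ is obtained from $\phi_\ell$ by applying $O(\ell^2)$ translates of $h_1,\dots,h_s$. Each intermediate vector is supported on $O(\ell)$ sites of $\Sigma$, so it satisfies $\|\cdot\|_1^4\lesssim\ell^2$. Lemma \ref{inv} yields
$$
f_L(\phi)\lesssim f_L(V^n\phi)+\ell^{-4}+\ell^4L^{-1/4}.
$$
We average over $n<\ell$ and use (\ref{stri}) to get $f_L(\phi)\lesssim\ell^{-1/4}+\ell^4L^{-1/4}$. The choice $\ell=\lceil L^{1/17}\rceil$ proves the claim.

By Lemma \ref{comp}, $K\subset{\cal U}$. Together with $\sum_n\|Pm_n\|^2\lesssim1$, this gives (\ref{edisp}). Since ${\cal U}$ is dense, $f_L(\phi)\to0$ for every $\phi\in\cH_1$. For $\psi\in\cH_1$ we have $\sigma_n\in\cH_1$ and $m_n\to0$. Taking $\phi=\Pi(u\otimes|0\ket)$, with $u$ in a basis of $\C^N$, gives the last statement.
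\ep

\section{Self-Averaging}

\begin{thm}\label{self}
Under Assumption {\bf D}, for every integer $q\geq1$ there is $c_q<\infty$ such that
$$
\E\,|\Phi_n^\omega(p)-\Phi_n(p)|^{2q}\leq c_q|p|^{q/137}
$$
for all unit vectors $\psi$, all $n\geq0$ and all $p\in\R^d$.
\end{thm}

We may take $\psi$ finitely supported and $0<|p|\leq1$. Let $\M(A)=\E(U_1^*AU_1)$. This map preserves the space of operators $A=e^{ipX}a$ with $a$ translation invariant and of finite range. On this space we use the norm $\|A\|_2=\|AE_0\|_{HS}\leq\sqrt N\|A\|$.

\subsection{One time step}

Let $B=S^*AS$ and $D_x=(C_1(x)-\tC)E_x$. Then
\begin{equation}\label{hoef}
U_1^*AU_1-\M(A)=\sum_xY_x+\sum_{\{x,z\}}Y_{xz},
\end{equation}
where the second sum runs over pairs of distinct sites and
$$
Y_x=D_x^*B\tC+\tC^*BD_x+D_x^*BD_x-\E(D_x^*BD_x),\qquad Y_{xz}=D_x^*BD_z+D_z^*BD_x.
$$
Distinct terms of (\ref{hoef}) are uncorrelated. We introduce two non-negative quantities, both quadratic in $A$:
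\begin{align*}
\delta(A)&=\|A\|_2^2-\|\M(A)\|_2^2=\E\|Y_0\|_{HS}^2+\tfrac12\sum_{z\neq0}\E\|Y_{0z}\|_{HS}^2,\\
\Gamma(A,\phi)&=\sum_x\E\big(\|Y_x\phi\|^2+\|Y_x^*\phi\|^2\big).
\end{align*}
The second expression for $\delta$ follows from $\E\|U_1^*AU_1E_0\|_{HS}^2=\|A\|_2^2$, since $Y_x$ is distributed as $e^{ipx}Y_0^{(x)}$, and similarly for pairs.

The entries of $Y_0$ and $Y_{0z}$ are polynomials of degree at most two in the entries of one or two coins and their conjugates. On this finite dimensional space of functions on $\Omega$ or $\Omega^2$, the supremum norm and the $L^2$ norm are equivalent. Hence
\begin{equation}\label{supY}
\sup_\omega\|Y_0\|_{HS}^2+\sum_{z\neq0}\sup_\omega\|Y_{0z}\|_{HS}^2\lesssim\delta(A).
\end{equation}
We have $Y_x=P_xY_x+Y_xP_x-P_xY_xP_x$. So, with $\pi_x=\|P_x\phi\|$,
\begin{equation}\label{matY}
|\bra\phi,Y_x\phi\ket|\leq\pi_x\big(\|Y_x\phi\|+\|Y_x^*\phi\|+\pi_x\|Y_x\|\big),\qquad|\bra\phi,Y_{xz}\phi\ket|\leq2\pi_x\pi_z\|Y_{xz}\|.
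\end{equation}

Let $\rho(A,\phi)=\delta(A)+\Gamma(A,\phi)$. We claim that
\begin{equation}\label{tele}
\sum_{0\leq t<n}\rho(\M^{n-t-1}A,m_t)\leq(N+2)\|A\|^2.
\end{equation}
Indeed, the terms $\delta$ telescope. By Jensen's inequality, $\Gamma(\cdot,m_t)\leq\E\,\Gamma(\cdot,\psi_t)$. By (\ref{hoef}), $\sum_x\E\|Y_x\phi\|^2\leq\E\|AU_1\phi\|^2-\|\M(A)\phi\|^2$, and the same holds for the adjoints. Evaluated at $\M^{n-t-1}A$ and $\psi_t$, these bounds telescope as well.

\subsection{Proof of Theorem \ref{self}}

Let $A_t=\M^{n-t}(e^{ipX})$. Then $Z_t=\bra\psi_t,A_t\psi_t\ket$ is a martingale, with $Z_0=\Phi_n(p)$ and $Z_n=\Phi_n^\omega(p)$. We write $\E_t$ for the expectation given the coins up to time $t$, and
$$
V_t=\E_t|Z_{t+1}-Z_t|^2,\quad\delta_t=\delta(A_{t+1}),\quad\rho_t=\rho(A_{t+1},m_t),\quad\epsilon_t^2=\E\sum_x|P\psi_t(x)|^4\leq1.
$$
Since $S$ has finite range and $\M$ is a contraction,
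\begin{equation}\label{slow}
\|A_{t+1}-A_t\|\leq\|[S,e^{ipX}]\|\lesssim|p|,\qquad\mbox{and hence}\qquad\delta_t\lesssim|p|.
\end{equation}

\noindent{\it Step 1: single increments.}
We use (\ref{hoef}) with $A=A_{t+1}$ and the coins at time $t+1$, and put $\pi_x=|P\psi_t(x)|$. By (\ref{supY}) and (\ref{matY}), changing the coin at $x$ changes $Z_{t+1}$ by $O(\pi_x\sqrt{\delta_t})$. Since $\sum_x\pi_x^2\leq1$, the bounded differences inequality \cite{mc} gives
\begin{equation}\label{incr}
\E_t|Z_{t+1}-Z_t|^{2q}\leq c_q\delta_t^q.
\end{equation}
The same estimates give the finer bound
$$
V_t\lesssim\sum_x\pi_x^2\,\E_t\big(\|Y_x\psi_t\|^2+\|Y_x^*\psi_t\|^2\big)+\delta_t\sum_x\pi_x^4.
$$
We split $\psi_t=m_t+\sigma_t$ inside the norms. As $\E\max_x\pi_x^2\leq\epsilon_t$, the part $m_t$ contributes $O(\epsilon_t\Gamma(A_{t+1},m_t))$ to $\E V_t$. For the other part, let $s_x=\E_t(\|Y_x\sigma_t\|^2+\|Y_x^*\sigma_t\|^2)$. Then $s_x\lesssim\delta_t$. Lemma \ref{frame} b), applied to the rows of $Y_0$ and $Y_0^*$, gives $\sum_x\E s_x\lesssim\delta_t$. By the Cauchy-Schwarz inequality, $\E\sum_x\pi_x^2s_x\lesssim\epsilon_t\delta_t$. Altogether,
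\begin{equation}\label{EV}
\E V_t\lesssim\epsilon_t\rho_t.
\end{equation}

\noindent{\it Step 2: the variance.}
Proposition \ref{disp} controls only time averages of $\epsilon_t$, so we bound $\rho_t$ by a time average. The Cayley-Hamilton theorem for the contraction $T(k)^j$ gives
$$
\hat m_t(k)=\sum_{i=1}^Nc_{ij}(k)\,\hat m_{t-ij}(k)\quad\mbox{for }t\geq Nj,\qquad|c_{ij}(k)|\leq2^N.
$$
The form $\Gamma(A,\cdot)$ is translation invariant, hence diagonal in $k$. It follows that $\Gamma(A,m_t)\lesssim\sum_i\Gamma(A,m_{t-ij})$. Averaging over $j=1,\dots,L$, we get for $t\geq NL$
\begin{equation}\label{aver}
\rho_t\lesssim\frac1L\sum_{l=1}^{NL}\rho(A_{t+1},m_{t-l})\lesssim\frac1L\sum_{l=1}^{NL}\big(\rho_{t-l}+\rho(A_{t+1}-A_{t+1-l},m_{t-l})\big).
\end{equation}
For fixed $l$, we apply (\ref{tele}) to the operator $A_n-A_{n-l}$ with final time $n-l$. With (\ref{slow}), this bounds the sum over $t$ of the last term by $O(l^2|p|^2)$. Next, Proposition \ref{disp}, applied conditionally on $\psi_s$, gives $L^{-1}\sum_{l=1}^{NL}\epsilon_{s+l}\lesssim L^{-1/136}$ for every $s$. Also $\sum_s\rho_s\lesssim1$ by (\ref{tele}). We use (\ref{incr}) for $t<NL$, and (\ref{EV}) and (\ref{aver}) for $t\geq NL$. The result is
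$$
\sum_{t<n}\E V_t\lesssim L|p|+L^{-1/136}+L^2|p|^2.
$$
For $L=\lceil|p|^{-136/137}\rceil$ this is at most $\eta=c|p|^{1/137}$, which settles the case $q=1$.

\smallskip\noindent{\it Step 3: higher moments.}
The last bound is uniform in $\psi$ and $n$, so the Markov property gives $\E_s\sum_{t\geq s}V_t\leq\eta$ for all $s$. Expanding the power and conditioning successively, we find $\E(\sum_tV_t)^q\leq q!\,\eta^q$. The Burkholder-Rosenthal inequality \cite{bu} states that
$$
\E|Z_n-Z_0|^{2q}\leq c_q\Big(\E\big({\textstyle\sum_t}V_t\big)^q+\sum_t\E|Z_{t+1}-Z_t|^{2q}\Big).
$$
By (\ref{incr}), (\ref{slow}) and $\sum_t\delta_t\leq N$, the last sum is $O(|p|^{q-1})$. This settles the case $q\geq2$.
\ep

\section{Spectral Analysis of $\M$}\label{spec}

Here $J=1$, and $\cH_1$ may or may not be classical. Fix $\xi\in\R^d$ and $u\in\R$, and put $\kappa=\tr\Delta\,/\int\tr\Pi(k)\,d\tilde k$.

\begin{prop}\label{tec}
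There is a function $\theta$ on some interval $(0,t_0)$ such that, for every unit vector $\psi\in\cH_1$ and every $R<\infty$,
\begin{equation}\label{etec}
\lim_{t\downarrow0}\ \sup_{n:\,n|\theta(t)|\leq R}\big|e^{-intu}\Phi_n(t\xi)-e^{-\kappa n\theta(t)}\big|=0.
\end{equation}
Either $\theta\equiv0$, or $\theta(t)\sim c\,t^\alpha|\log t|^\nu$ as $t\downarrow0$, with $c\in\C\setminus\{0\}$, $\alpha>0$ rational and $\nu\geq0$ an integer.
\end{prop}

We use the following theorem of Comte, Lion and Rolin \cite{clr}, see also \cite{cm}. If $f(t,k)$ is globally subanalytic, and integrable in $k$ for each $t$, then $\int f(t,k)\,dk$ is a polynomial in globally subanalytic functions of $t$ and in logarithms of positive such functions. Recall that globally subanalytic means first order definable from polynomials and restricted analytic functions. In one variable such functions have convergent Puiseux expansions at $0^+$. So a polynomial in such integrals either vanishes near $0^+$, or is asymptotic to $c\,t^\alpha|\log t|^\nu$ with $c\neq0$, $\alpha$ rational and $\nu\geq0$ an integer.

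\medskip

\proof
{\it Step 1: reduction to a finite matrix.}
Define $M_t$ by $e^{-itu}\M(e^{it\xi X}a)=e^{it\xi X}M_ta$. It is a contraction on both $L^2(\T^d;M_N(\C))$ and $L^\infty(\T^d;M_N(\C))$. Explicitly, $M_t=L_t+J_t$, where
$$
(L_ta)(k)=e^{-itu}T(k-t\xi)^*a(k)T(k),\qquad J_ta=e^{-itu}\,\Theta\Big(\int S(k-t\xi)^*a(k)S(k)\,d\tilde k\Big),
$$
and $\Theta(b)=\E\,(C-\tC)^*b\,(C-\tC)$. The range of $J_t$ lies in the space $M(K)$ of constant matrices $b=PbP$. For $\psi\in\cH_1$,
\begin{equation}\label{fk}
e^{-intu}\Phi_n(t\xi)=\bra\psi,e^{it\xi X}(M_t^n\Pi)\psi\ket.
\end{equation}
Since $\sum_nT(k)^{*n}\Delta T(k)^n\leq1$, the function $k\mapsto(PT(k)^n)_{n\geq0}$ is bounded with values in $l^2$. For $b\in M(K)$, the series $F_tb=\sum_{n\geq0}L_t^nb$ therefore converges at every $k$ and is uniformly bounded. Moreover $F_tb\to F_0b$ in $L^2$ as $t\to0$, by continuity of translations and dominated convergence. With $R_t=J_tF_t:M(K)\to M(K)$, we have $R_t\to R_0$ and
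\begin{equation}\label{gru}
(1-M_t)F_tb=b-R_tb.
\end{equation}
By Lemma \ref{frame} a), $F_0\Delta=\Pi$. As $M_0\Pi=\Pi$, we get $R_0\Delta=\Delta$.

\smallskip\noindent{\it Step 2: the eigenvalue $1$ of $R_0$ is algebraically simple.}
Let $a\in L^2$ satisfy $M_0a=a$, and let $a'_z$ be the Fourier coefficients of $S^*aS$. Averaging over the coins preserves the norm of $S^*aS$. By strict convexity and $1\in\Omega$, this means that $C^*a'_0C=a'_0$, and $C^*a'_zC'=a'_z$ for $z\neq0$, for all $C,C'\in\Omega$. Hence $a=S^*aS$, and $a(k)P=Pa(k)$ is a constant matrix commuting with $\Omega$. This matrix also commutes with all $PS(k)^nP$, and thus with $\cA$. By Schur's lemma it is a multiple of $P$. Since $a$ commutes with $S$, we conclude that
\begin{equation}\label{fix}
M_0a=a\quad\Longrightarrow\quad a\Pi\in\C\,\Pi.
\end{equation}
If $R_0b=b$, then $F_0b=(F_0b)\Pi$ is a multiple of $\Pi$, so $b=(1-L_0)F_0b$ is a multiple of $\Delta$. A contraction and its adjoint have the same fixed vectors. Pairing (\ref{gru}) with $\Pi$ therefore gives $\tr(b-R_0b)=0$ for all $b$. So $\Delta$ is not in the range of $1-R_0$, which proves the claim.

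\smallskip\noindent{\it Step 3: the perturbed eigenvalue.}
For small $t$, $R_t$ has a simple eigenvalue $1-\theta(t)\to1$, with eigenvector $b_t\to\Delta$. Moreover $\det(1-R_t)$ equals $\theta(t)$ times a factor with a non-zero limit. The formula $(F_tb)(k)=\lim_{r\uparrow1}(1-rL_t(k))^{-1}b$ shows that the real and imaginary parts of the entries of $F_tb$ are globally subanalytic in $(t,k)\in[0,1]\times[0,2\pi]^d$. The theorem quoted above then applies to $\det(1-R_t)$, and gives the asymptotics of $\theta$.

\smallskip\noindent{\it Step 4: an approximate eigenvector of $M_t$.}
By (\ref{fix}) and the choice of $\kappa$, the function $\Delta-\kappa\Pi$ is orthogonal to the kernel of $1-M_0^*$. Given $\varepsilon>0$, choose $g\in L^2$ with $\|\Delta-\kappa\Pi-(1-M_0)g\|<\varepsilon$. Put $f_t=F_tb_t-\theta(t)g$. Then $f_t\to\Pi$ in $L^2$, and (\ref{gru}) gives, for small $t$,
$$
\|M_tf_t-(1-\kappa\theta)f_t\|=|\theta|\,\|b_t-(1-M_t)g-\kappa f_t\|\leq2\varepsilon|\theta|.
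$$
Hence $\|M_t^nf_t-(1-\kappa\theta)^nf_t\|\leq2\varepsilon Re^{\kappa R}$ when $n|\theta|\leq R$. As $\varepsilon$ is arbitrary, $M_t^n\Pi-e^{-\kappa n\theta}\Pi\to0$ in $L^2$, uniformly in such $n$. These functions are uniformly bounded, so they tend to zero strongly as operators. Now (\ref{fk}) gives (\ref{etec}).
\ep

\section{Diffusion Properties}

Fix a component $\cH_j$, $j\geq1$, and define its drift by
\begin{equation}
v=\frac{-i\int\tr\big(\Pi_j(k)\,\nabla S(k)\,S(k)^*\big)\,d\tilde k}{\int\tr\Pi_j(k)\,d\tilde k}.
\end{equation}
For the usual shift and $\cH_j=\cH$, this is the mean of the jumps $r(1),\dots,r(N)$. We first record the consequence of Proposition \ref{tec} for the averaged distribution.

\begin{prop}\label{avg}
For each $\xi\in\R^d$, one of the following holds for all unit vectors $\psi\in\cH_j$.\\
a) The direction $\xi$ is {\em bounded}: the variables $\xi(X_n-nv)$ are tight under $w(n)$.\\
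b) There are a rational $\alpha\in(1,2]$ and an integer $\nu\geq0$ such that, with $s_n(\xi)=(n\log^\nu n)^{1/\alpha}$, the law of $\xi(X_n-nv)/s_n(\xi)$ under $w(n)$ converges to a non-degenerate strictly $\alpha$-stable law. None of these data depend on $\psi$.
\end{prop}
\proof
Take $J=1$. If $\theta\equiv0$, then (\ref{etec}) says that $\xi X_n-nu$ is tight. Otherwise, let $s_n=(n\log^\nu n)^{1/\alpha}$. For $y>0$ we have $\kappa n\theta(y/s_n)\to c'y^\alpha$, with $c'\neq0$. By L\'evy's theorem, $(\xi X_n-nu)/s_n$ converges to the law whose characteristic function is $e^{-c'y^\alpha}$ for $y>0$. This law is strictly stable and differs from $\delta_0$, so $\alpha\leq2$. It is non-degenerate if $\alpha\neq1$.

First let $u=0$ and $\psi\in K$. Since $|X_n|\lesssim n$, the only possibilities are tightness, $\alpha>1$, and $(\alpha,\nu)=(1,0)$. In the last case the limit is stable and bounded, hence a point mass. So $\xi X_n/n$ converges in probability to a constant. The mean of $X_n/n$ equals $n^{-1}\sum_{t=1}^n\bra\psi,\M^t(X-SXS^*)\psi\ket$. By the mean ergodic theorem for $M_0$ and (\ref{fix}), it tends to $v$. The constant is thus $\xi v$. Now let $u=\xi v$. If $\theta\not\equiv0$, then $s_n=o(n)$, which means that $\alpha>1$.
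\ep

If not all directions are bounded, let $s_n$ be the fastest growing of the scales of the coordinate directions. For every $\xi$, the variables $\xi(X_n-nv)/s_n$ are tight, so they converge in law by Proposition \ref{avg}. By the Cram\'er-Wold theorem, $(X_n-nv)/s_n$ converges under $w(n)$ to a strictly stable law $\varpi\neq\delta_0$ on $\R^d$. We can now state the main result.

\begin{thm}\label{main}
Let $d$, $N$, $S$ and $\mu$ be arbitrary. For each component $\cH_j$, $j\geq1$, exactly one of the following holds.

\smallskip\noindent
{\em (I)} The component is classical. For $\psi$ in a cell, the laws of $X_n-x_n$ under $W^\omega(n)$ are uniformly tight, where $x_n$ is the classical walk of Proposition \ref{class}. Moreover, $(x_n-nv)/\sqrt n$ converges in law to a centered, possibly degenerate, Gaussian vector $Z$, and
$$
e^{-i\sqrt n\,yv}\,\Phi_n^\omega(y/\sqrt n)\longrightarrow e^{iyZ}\quad\mbox{in distribution.}
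$$
{\em (II)} The component is not classical. Then the bound of Theorem \ref{self} holds on $\cH_j$, and not all directions are bounded. For each unit vector $\psi\in\cH_j$, almost surely, $\sup_xW_x^\omega(n)\to0$ and
$$
\mbox{the law of }\ \frac{X_n-nv}{s_n}\ \mbox{ under }W^\omega(n)\mbox{ converges weakly to }\varpi.
$$
Likewise, for each unbounded direction, the convergence in Proposition \ref{avg} b) holds almost surely under $W^\omega(n)$.
\end{thm}
\proof
(I) By the central limit theorem for finite Markov chains, $(x_n-nv')/\sqrt n$ is tight, where $v'$ depends only on the recurrent class that the chain enters. Since $X_n-x_n$ is tight, Proposition \ref{avg} forces $v'=v$ almost surely. It also forces $(\alpha,\nu)=(2,0)$ in every unbounded direction. So $(X_n-nv)/\sqrt n$ has a centered Gaussian limit under $w(n)$, and $(x_n-nv)/\sqrt n$ has the same limit. The last statement follows from the uniform tightness.

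(II) Theorem \ref{self} applies by Remark \ref{red}. If all directions were bounded, $w(n)$ would give mass at least $1/2$ to a box of fixed size. Then $\E\sum_x|\psi_n(x)|^4$ would be bounded below, contrary to Proposition \ref{disp}.

Since $s_n\geq\sqrt n$ for $n\geq3$, Theorem \ref{self} with $q>274$ and the Borel-Cantelli lemma give $\Phi_n^\omega(y/s_n)-\Phi_n(y/s_n)\to0$ almost surely, for each $y$. By Fubini's theorem, almost surely the rescaled characteristic functions converge to that of $\varpi$ for almost every $y$. This implies weak convergence. The same argument applies to a single direction. Finally, a non-degenerate stable law on $\R$ has no atom, so $\sup_xW_x^\omega(n)\to0$.
\ep

\begin{rems}\label{rems}
i) For a general initial state, Lemma \ref{interf} shows that on large scales $W^\omega(n)$ is, in probability, the mixture of the distributions issued from $\cH_0,\dots,\cH_J$, with weights $\|\Pi_j\psi\|^2$. On $\cH_0$ the walk is the deterministic walk $S$.\\
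ii) If $T(k)$ has spectral radius less than one for every $k$, then $R_t$ and $\theta$ are analytic at $t=0$. In that case $(\alpha,\nu)=(2,0)$ and the limit is Gaussian.\\
iii) The model covers periodic sequences of layers with shifts $S_1,\dots,S_m$ and coin laws $\mu_1,\dots,\mu_m$. It suffices to use $\C^N\otimes\C^m$, the shift $\sum_{l\in\Z/m\Z}S_l\otimes|l+1\ket\bra l|$, and block diagonal coins. Laws that vary periodically in space are covered by enlarging the unit cell.
\end{rems}

\section{Examples}

A single coin in the support can be enough to exclude case (I).

\begin{prop}\label{crit}
Suppose that, for one $C$ in the support of $\mu$, none of the operators $\tau_y(SC)^q$, $y\in\Z^d$, $q\geq1$, has an eigenvector. Then Assumption {\bf D} holds.
\end{prop}
\proof
By the proof of Proposition \ref{class}, $SC$ permutes the cells of a classical component. It commutes with translations, and there are finitely many cells up to translation. So some $\tau_y(SC)^q$ preserves a cell, and has an eigenvector there.
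\ep

Consider now the usual walk on $\Z$, with $N=2$ and $S(k)=\operatorname{diag}(e^{ik},e^{-ik})$. If all coins are diagonal or antidiagonal, the dynamics permutes the basis vectors up to phases, as in the permutation examples of \cite{j1}, \cite{hj}. If $\mu$ is a point mass, there is no disorder. The next theorem covers all remaining laws. It is stated for the original coins, before the normalization $1\in\Omega$.

\begin{thm}\label{two}
Assume that $\mu$ is not a point mass and is not carried by diagonal and antidiagonal matrices. Let $\psi$ be any unit vector.\\
a) Suppose there are unit vectors $h,h'\in\C^2$ with $|h_1'|=|h_1|\neq|h_2|$ and $Ch=h'$ for $\mu$-almost every $C$. Then, almost surely, $X_n/n^{2/3}$ converges under $W^\omega(n)$ to a non-degenerate $3/2$-stable law.\\
b) Otherwise, almost surely, $X_n/\sqrt n$ converges under $W^\omega(n)$ to a non-degenerate centered Gaussian law.\\
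In both cases the limit depends on $\mu$ only.
\end{thm}
\proof
We normalize with a coin $C_*$ that is neither diagonal nor antidiagonal, so that $S(k)=\operatorname{diag}(e^{ik},e^{-ik})C_*$. The determinant of $S(k)$ is constant. Its trace is non-constant and of modulus less than $2$. Its eigenvalues are thus simple and analytic, and neither has the form $\lambda_0e^{i\gamma k}$: the case $\gamma=0$ would make the trace constant, and $\gamma\neq0$ would produce a double eigenvalue. So Proposition \ref{crit} applies.

The matrices $S(k)$ have no common eigenvector. Hence $K_1$ and $S(k)K_1$ span $\C^2$ for almost every $k$, so that $\cH_1=\cH$ and $v=0$. By Theorem \ref{main}, it remains to find $\alpha$ and $\nu$.

By Remark \ref{rems} ii), we need only consider the case where $T(k)$ has an eigenvalue of modulus one for some $k$. This happens exactly when $K^\perp=\C h$ and $S(k)h\in\C h$ for some $k$, that is, when $h'=C_*h$ satisfies $|h_1'|=|h_1|$. Up to a constant phase and a translation of $k$, we then have
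$$
\lambda(k):=\bra h,S(k)h\ket=\cos k+i\beta\sin k,\qquad\beta=|h_1|^2-|h_2|^2.
$$
Here $|\beta|<1$, because $C_*$ is not diagonal.

Let $e$ be a unit vector spanning $K$, and write $\tC e=we$, with $|w|<1$. Put $G(k,z)=\sum_{n\geq0}z^{n+1}\bra e,T(k)^nS(k)e\ket$. With $\xi=1$ and $u=0$, the matrix $R_t$ of Section \ref{spec} is the number
$$
1-\theta(t)=(1-|w|^2)\,\bra G(\cdot-t,\cdot),G\ket,
$$
where the scalar product is that of $L^2(\T\times\{|z|=1\})$. In particular,
$$
\operatorname{Re}\theta(t)=\tfrac12(1-|w|^2)\,\|G(\cdot-t,\cdot)-G\|^2.
$$
Let $G^0$ and $\theta^0$ denote these quantities for $w=0$. Expanding $T=S(1-P)+wSP$ gives
$$
G=\frac{G^0}{1-wG^0},\qquad G^0(k,z)=z\,\det S\ \frac{\overline{\lambda(k)}-z}{1-\lambda(k)z}.
$$
The map $g\mapsto g/(1-wg)$ is bi-Lipschitz on the unit circle, so $\operatorname{Re}\theta$ and $\operatorname{Re}\theta^0$ are of the same order. Summing the geometric series, we find
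\begin{equation}\label{theta}
\theta^0(t)=\int\frac{|\lambda(k)-\lambda(k-t)|^2}{1-\overline{\lambda(k-t)}\lambda(k)}\,d\tilde k=4\sin^2\frac t2\,\left(1+\frac{\beta^2/(1-\beta^2)-\zeta}{\sqrt{\zeta(1+\zeta)}}\right),
\end{equation}
where $\zeta=\big((1+\beta^2)\sin^2\frac t2-i\beta\sin t\big)/(1-\beta^2)$. Indeed, after replacing $k$ by $k+t/2$, the numerator is $4\sin^2\frac t2\,(\beta^2+(1-\beta^2)\sin^2k)$ and the denominator is $(1-\beta^2)(\sin^2k+\zeta)$.

As $t\downarrow0$, (\ref{theta}) gives $\theta^0(t)\sim t^2$ if $\beta=0$, and otherwise
\begin{equation}\label{asy}
\theta^0(t)\sim\frac{|\beta|^{3/2}}{\sqrt{1-\beta^2}}\;e^{i\frac\pi4\operatorname{sgn}\beta}\;t^{3/2}.
\end{equation}
Since the limit law is non-degenerate, $\operatorname{Re}\theta$ has the same order as $\theta$. Thus $(\alpha,\nu)=(2,0)$ if $\beta=0$, and $(\alpha,\nu)=(3/2,0)$ if $\beta\neq0$.
\ep

\begin{rem}
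Let each coin be the identity or the Hadamard matrix $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, with probability $1/2$ each. Then $h=h'=(\cos\frac\pi8,\sin\frac\pi8)$, $\beta=1/\sqrt2$, $w=0$ and $\kappa=1/2$. By (\ref{asy}), for every initial state and almost every realization of the coins,
$$
\lim_{n\to\infty}\Phi_n^\omega(y/n^{2/3})=\exp\big(-2^{-7/4}\,(1+i\operatorname{sgn}y)\,|y|^{3/2}\big),\qquad y\in\R.
$$
\end{rem}

\end{document}
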